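# Scalar products of Bethe vectors are wedge products: a short proof of the Belliard–Slavnov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belliard and Slavnov showed that on-shell/off-shell scalar products of Bethe vectors satisfy a linear system, whose solution is the Jacobian of the transfer matrix eigenvalue. We observe that the system says that an $n$-form is annihilated by exterior multiplication with $n$ given one-forms. The form is therefore their wedge product, which proves the theorem. The same viewpoint gives short proofs of the rank condition and the normalization in their two applications.

## 1. The theorem and its known proofs

### Setting

We rescale the spectral parameters so that the constant in the rational $R$-matrix is $c=1$. A bar denotes a finite set of distinct numbers, and $\bar u_k=\bar u\setminus\{u_k\}$. Put
$$
Q_{\bar w}(t)=\prod_k(t-w_k),\qquad V(\bar w)=\prod_{j<k}(w_k-w_j).
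$$

Fix $\bar v=\{v_1,\dots,v_n\}$, a set $Z\subset\mathbb C\setminus\bar v$ with more than $n$ points, and arbitrary functions $\alpha_0,\dots,\alpha_n$ on $Z$. Below, $\bar w$ denotes an $n$-element subset of $Z$, and $\bar u$ an $(n+1)$-element subset. With $\sigma_p$ the elementary symmetric polynomials, define as in [1]
$$
\mathcal Y(z|\bar w)=\sum_{p=0}^n\alpha_p(z)\sigma_p(\bar w),\qquad
\Lambda(z)=\frac{\mathcal Y(z|\bar v)}{Q_{\bar v}(z)},\qquad
\Omega_j(z)=Q_{\bar v}(z)\,\frac{\partial\Lambda(z)}{\partial v_j},
$$
$$
L_{jk}=\frac{\mathcal Y(u_k|\bar u_j)}{Q_{\bar u_k}(u_k)},\qquad
M_{jk}=L_{jk}-\delta_{jk}\Lambda(u_j)\qquad(1\le j,k\le n+1).
$$

The hypothesis on the model is that of [1]. The transfer matrix $\mathcal T(z)$ acts on the off-shell Bethe vectors $|\bar w\rangle$ and on a covector $\langle\xi|$ by
$$
\mathcal T(u_j)|\bar u_j\rangle=\sum_kL_{jk}|\bar u_k\rangle,\qquad
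\langle\xi|\mathcal T(z)=\Lambda(z)\langle\xi|. \tag{1}
$$
We call the first relation the *action formula*. In applications, $\langle\xi|$ is the dual on-shell Bethe vector with roots $\bar v$.

**Theorem 1** (Belliard–Slavnov [1, §2 and Proposition 3.1]).

(a) *If (1) holds, then $X(\bar w)=\langle\xi|\bar w\rangle$ satisfies*
$$
\sum_{k=1}^{n+1}M_{jk}\,X(\bar u_k)=0\qquad\text{for all }\bar u\subset Z\text{ and all }j. \tag{2}
$$

(b) *For every $\bar u$, the matrix $M$ has the same rank as the $n\times(n+1)$ matrix $[\Omega_j(u_k)]$. In particular, $\det M=0$.*

(c) *If $\operatorname{rank}M=n$ for at least one $\bar u$, then the solutions of (2) are exactly the functions*
$$
X(\bar w)=\phi\,\frac{\det[\Omega_j(w_k)]_{j,k=1}^n}{V(\bar w)},
$$
*with $\phi$ independent of $\bar w$.*

In the notation of [1], part (c) reads $X_\ell=\phi(\bar v)\Delta(\bar u_\ell)\hat\Omega_\ell$. The case $Z=\bar u$ describes the kernel of a single matrix $M$.

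### Previous proofs

The determinant formula for models with a vacuum is due to Slavnov [4], and its Jacobian form to Kitanine, Maillet and Terras [5]. Galleas [6] used a linear system to obtain determinant representations for six-vertex models. Liashyk [7] derived Slavnov's formula from multiple actions of the transfer matrix, using a coefficient of the Gaudin norm and an induction on symmetrized sums.

The simplest proof of Theorem 1 that I know is that of [1], in the streamlined form used by Belliard, Pimenta and Slavnov [2]. The method is extended to the eight-vertex model in [8], and the theorem is reviewed in [9]. That proof has four steps:

1. Multiply $M$ by a Cauchy-type matrix with $n+1$ auxiliary parameters and known determinant.
2. Evaluate the product by summation identities, proved in [1] by contour integration.
3. Specialize the parameters, and identify the surviving rows with the $\Omega_j$ by a further computation.
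4. Apply Cramer's rule, and separate variables in ratios of minors.

The constant $\phi$ is then found in [1] in two cases. For the periodic chain it comes from Izergin's domain wall determinant [11]. For the chain with broken $U(1)$ symmetry it requires a second Cauchy transformation, a second contour integral and an asymptotic analysis.

### What is new

The determinant formulas in this paper are known. To my knowledge, the proofs are new.

* In Section 2, steps 1–3 are replaced by the remark that the image of a linear map does not depend on a basis. Step 4 is replaced by inspecting monomials in an exterior algebra. There is no auxiliary matrix, no sum to evaluate and no division by minors. The rank hypothesis is needed at only one point, and the $\alpha_p$ need not be continuous.
* In Section 3.1, one leading coefficient gives both the rank condition and the constant for the chain with broken $U(1)$ symmetry.
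* In Section 3.2, the quantum determinant gives Slavnov's formula, with its constant, for every rational model with a vacuum. Neither a rank hypothesis nor Izergin's determinant is needed.

The proof of Theorem 1 uses only linear algebra. The applications also use the standard algebraic relations of each model, which are stated where needed.

## 2. Proof of Theorem 1

For (a), apply $\langle\xi|$ to the action formula, as in [1]. This works for any coefficients $L_{jk}$.

**Proof of (b).** Let $\mathcal P_n$ be the space of polynomials of degree at most $n$. Up to sign, the $\sigma_p(\bar w)$ are the coefficients of $Q_{\bar w}$. Hence $\mathcal Y(z|\bar w)=\mathcal Y_z[Q_{\bar w}]$ for a linear functional $\mathcal Y_z$ on $\mathcal P_n$. Define a linear map $\mathcal O$ from $\mathcal P_n$ to functions on $Z$ by
$$
(\mathcal OP)(z)=\Lambda(z)P(z)-\mathcal Y_z[P].
$$
Then
$$
\mathcal OQ_{\bar v}=0,\qquad
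\mathcal OQ_{\bar v_j}=\Omega_j,\qquad
(\mathcal OQ_{\bar u_j})(u_k)=-M_{jk}\,Q_{\bar u_k}(u_k). \tag{3}
$$
The first identity is the definition of $\Lambda$. The second is the derivative of the first in $v_j$, since $\partial_{v_j}Q_{\bar v}=-Q_{\bar v_j}$. The third holds because $Q_{\bar u_j}(u_k)=0$ for $j\ne k$.

Both $\{Q_{\bar u_1},\dots,Q_{\bar u_{n+1}}\}$ and $\{Q_{\bar v},Q_{\bar v_1},\dots,Q_{\bar v_n}\}$ are bases of $\mathcal P_n$, as one sees by evaluating at $\bar u$ and at $\bar v$ respectively. So for every $\bar u$,
$$
\operatorname{span}\{\mathcal OQ_{\bar u_1},\dots,\mathcal OQ_{\bar u_{n+1}}\}
=\operatorname{im}\mathcal O
=\operatorname{span}\{\Omega_1,\dots,\Omega_n\}. \tag{4}
$$
Restricting these functions to $\bar u$ and using (3) proves (b).

**Proof of (c).** By (b), $\det[\Omega_j(y_k)]\ne0$ for some $\bar y\subset Z$. The value at $\bar y$ determines $\phi$, so it suffices to treat finite subsets of $Z$ containing $\bar y$. Thus let $Z$ be finite.

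The alternating functions on $Z^m$ form the exterior power $\bigwedge^m\mathbb C^Z$, with
$$
(f_1\wedge\dots\wedge f_n)(\bar w)=\det[f_j(w_k)],\qquad
(F\wedge f)(\bar u)=\sum_{k=1}^{n+1}(-1)^{n+1-k}F(\bar u_k)f(u_k).
$$
Consider the alternating function $F=VX$. Since $V(\bar u)=(-1)^{n+1-k}V(\bar u_k)Q_{\bar u_k}(u_k)$, the third identity in (3) gives
$$
V(\bar u)\sum_kM_{jk}X(\bar u_k)=-(F\wedge\mathcal OQ_{\bar u_j})(\bar u).
$$
By (4), the system (2) is therefore equivalent to
$$
F\wedge\Omega_1=\dots=F\wedge\Omega_n=0. \tag{5}
$$

The $\Omega_j$ are linearly independent. Complete them to a basis of $\mathbb C^Z$, and expand $F$ in wedge monomials. The equation $F\wedge\Omega_j=0$ says exactly that every monomial occurring in $F$ contains $\Omega_j$. Since $F$ has degree $n$, (5) holds if and only if $F=\phi\,\Omega_1\wedge\dots\wedge\Omega_n$. ∎

The equation $\mathcal OQ_{\bar v}=0$ is Baxter's $TQ$-relation [13], and the last paragraph is the classical divisibility argument of exterior algebra. Baxter's operator also produces determinants, by a different mechanism, in functional separation of variables [14].

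## 3. The rank condition and the constant

We now treat the two applications in [1]. For these it is convenient to use the monomial basis.

Write $Q_{\bar v_j}(t)=\sum_{i=1}^nG_{ji}t^{i-1}$. Evaluating at $\bar v$ and taking determinants gives $\prod_{j\ne k}(v_j-v_k)=V(\bar v)\det G$. So $\det G=\prod_{j<k}(v_j-v_k)$, and (3) yields
$$
J(\bar w):=\frac{\det[\Omega_j(w_k)]}{V(\bar w)\prod_{j<k}(v_j-v_k)}
=\frac{\det\big[(\mathcal Ot^{j-1})(w_k)\big]}{V(\bar w)}. \tag{6}
$$
This is the function $\Delta\Delta'\hat\Omega$ of [1]. Theorem 1 says:
$$
\text{if (1) holds and }J\not\equiv0,\text{ then }\langle\xi|\bar w\rangle=\Phi\,J(\bar w)\text{ for a constant }\Phi. \tag{7}
$$

We write $T=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ for the monodromy matrix, and $a,d$ for the vacuum eigenvalues of $A,D$. An operator evaluated on a set means the product over that set.

### 3.1. The XXX chain with broken $U(1)$ symmetry

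Take $N$ sites with arbitrary positive integer or half-integer spins $s_i$, and put $n=\sum_i2s_i$. Let $|0\rangle$ be the highest weight vector and $\langle0|$ its dual. Set
$$
T(z)=\prod_{i=1}^N\begin{pmatrix}z-\theta_i+\frac12+S_i^3&S_i^-\\ S_i^+&z-\theta_i+\frac12-S_i^3\end{pmatrix},\qquad
\mathcal T=\tilde\kappa A+\kappa D+\kappa_-B+\kappa_+C.
$$
Let $\rho_1,\rho_2$ satisfy $\rho_1\rho_2-\rho_2\tilde\kappa-\rho_1\kappa+\kappa_+\kappa_-=0$. As is implicit in [1], assume that $\kappa_\pm\neq0$, that $\mu=\big(1-\frac{\rho_1\rho_2}{\kappa_+\kappa_-}\big)^{-1}$ is finite, and that $\rho:=\rho_1+\rho_2\ne0$. Define
$$
\nu_{12}=\mu\Big(B+\frac{\rho_1}{\kappa_-}A+\frac{\rho_2}{\kappa_-}D+\frac{\rho_1\rho_2}{\kappa_-^2}C\Big),
$$
and define $\nu_{21}$ by exchanging $B\leftrightarrow C$ and $\kappa_-\leftrightarrow\kappa_+$.

We use the same input as [1]. By [3, §4], the vectors $|\bar w\rangle=\nu_{12}(\bar w)|0\rangle$ obey the action formula with
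$$
\mathcal Y(z|\bar w)=(\tilde\kappa-\rho_1)a(z)Q_{\bar w}(z-1)+(\kappa-\rho_2)d(z)Q_{\bar w}(z+1)+\rho H(z).
$$
Here $a$ and $d$ are monic of degree $N$, and
$$
H(z)=\prod_{i=1}^N\prod_{k=0}^{2s_i}\big(z-\theta_i+\tfrac12+s_i-k\big)
$$
is monic of degree $N+n$.

Transposing this statement for the reversed chain, with $\kappa_+$ and $\kappa_-$ exchanged, gives the same action formula for the covectors $\langle0|\nu_{21}(\bar w)$. Hence $\langle\xi|=\langle0|\nu_{21}(\bar v)$ satisfies (1) whenever the Bethe equations $\mathcal Y(v_j|\bar v)=0$ hold.

**Theorem 2** ([1, §5]). *If $\bar v$ satisfies the Bethe equations, then*
$$
\langle0|\nu_{21}(\bar v)\,\nu_{12}(\bar w)|0\rangle
=\Big(\frac{\mu}{\kappa_-}\Big)^n\langle0|\nu_{21}(\bar v)|0\rangle\;J(\bar w).
$$

*Proof.* Dots denote terms of lower degree. By the Bethe equations, $\Lambda$ is a polynomial, and $\Lambda(z)=(\tilde\kappa+\kappa)z^N+\cdots$. In $\mathcal Y_z[P]$, the function $H(z)$ multiplies the coefficient of $t^n$ in $P$. So for $m<n$ it drops out:
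$$
(\mathcal Ot^m)(z)=\Lambda(z)z^m-(\tilde\kappa-\rho_1)a(z)(z-1)^m-(\kappa-\rho_2)d(z)(z+1)^m
=\rho z^{N+m}+\cdots.
$$
By (6), $J$ is the polynomial $\rho^n\prod_kw_k^N+\cdots$. It is nonzero, so (7) applies.

Since $\nu_{12}(z)=(\mu\rho/\kappa_-)z^N+\cdots$, the coefficient of $\prod_kw_k^N$ in $\langle\xi|\bar w\rangle$ is $(\mu\rho/\kappa_-)^n\langle\xi|0\rangle$. Hence $\Phi=(\mu/\kappa_-)^n\langle\xi|0\rangle$. ∎

### 3.2. Slavnov's formula

Let $T(z)$ be any solution of the $RTT$-relation with $R(x,y)=I+P/(x-y)$, where $P$ is the permutation matrix. Let $|0\rangle$ and $\langle0|$ be eigenvectors of $A(z),D(z)$ with eigenvalues $a(z),d(z)$, such that
$$
C(z)|0\rangle=0,\qquad \langle0|B(z)=0,\qquad \langle0|0\rangle=1.
$$
Put $\mathcal T=A+D$ and
$$
\mathcal Y_z[f]=a(z)f(z-1)+d(z)f(z+1).
$$
We use three textbook consequences of the $RTT$-relation [12, Chapter VII].

**(i)** The $B$'s commute, and so do the $C$'s. For any number of parameters, the action formula holds for $A$ on the vectors $B(\bar w)|0\rangle$ with the first term of $\mathcal Y$, and for $D$ with the second term. The same holds for the covectors $\langle0|C(\bar w)$. In particular, $\langle\xi|=\langle0|C(\bar v)$ satisfies (1) if $\mathcal Y(v_j|\bar v)=0$ for all $j$.

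**(ii)** $(x-y)\,[C(x),B(y)]=A(y)D(x)-A(x)D(y)$.

**(iii)** The quantum determinant $A(z)D(z+1)-C(z)B(z+1)$ is central. By (ii), it acts on $|0\rangle$, and hence on all Bethe vectors, as $a(z+1)d(z)$.

**Theorem 3** (Slavnov [4]). *If $\mathcal Y(v_j|\bar v)=0$ for all $j$, then for every $\bar w$ disjoint from $\bar v$,*
$$
\langle0|C(\bar v)B(\bar w)|0\rangle=J(\bar w)\prod_{j=1}^nd(v_j). \tag{8}
$$

The value $\Phi=1$ in [1, §4] corresponds to dividing each $C(v_j)$ by $d(v_j)$.

*Proof.* Put $y_k=v_k+1$. Until the last step, assume that $\bar y\cap\bar v=\emptyset$.

*A special case.* Suppose that $a(y_k)=1$ and $d(y_k)=0$ for all $k$. Then $\mathcal Y_{y_k}[f]=f(v_k)$, so $\Lambda(y_k)=0$ and $(\mathcal Of)(y_k)=-f(v_k)$. By (6),
$$
J(\bar y)=(-1)^n\,V(\bar v)/V(\bar y)=(-1)^n,
$$
so (7) applies.

By (i), $D(y_k)$ annihilates $B(y_{k+1})\cdots B(y_n)|0\rangle$, because every term of its action contains some $d(y_i)$. By (iii), $C(v_k)B(y_k)$ therefore multiplies this vector by $-d(v_k)$. Taking $k=1,\dots,n$ in turn gives
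$$
\langle0|C(\bar v)B(\bar y)|0\rangle=(-1)^n\prod_kd(v_k).
$$
Thus $\Phi=\prod_kd(v_k)$, which is (8).

*Reduction to the special case.* We use Korepin's idea of treating $a$ and $d$ as free parameters [10]. Move the operators $C(v_j)$ to the right one at a time by (ii), and remove the resulting $A$'s and $D$'s by (i). This writes the left side of (8) as a polynomial, independent of the model, in
$$
a(x),\quad d(x),\quad (x-x')^{-1}\qquad(x,x'\in\bar v\cup\bar w,\ x\ne x').
$$
The right side of (8) and the Bethe equations also depend only on these $2n$ points and the values of $a,d$ there. So we may replace the model by any other with the same values. By continuity in $\bar w$, with the values held fixed, we may also assume that $\bar w\cap\bar y=\emptyset$.

By interpolation, there are monic polynomials $\prod_{i=1}^{3n}(z+p_i)$ and $\prod_{i=1}^{3n}(z+q_i)$ that take the prescribed values of $a$ and $d$ on $\bar v\cup\bar w$, and the values $1$ and $0$ on $\bar y$. They are the vacuum eigenvalues of the chain
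$$
T(z)=\prod_{i=1}^{3n}\begin{pmatrix}z+E^{(i)}_{11}&E^{(i)}_{21}\\ E^{(i)}_{12}&z+E^{(i)}_{22}\end{pmatrix},
$$
where the $E^{(i)}_{rs}$ are the generators of $\mathfrak{gl}_2$ acting in the Verma module of highest weight $(p_i,q_i)$. The special case applies to this chain.

*Roots differing by $1$.* The Bethe equations are $n$ polynomial equations in the $3n$ variables $(v_j,a(v_j),d(v_j))$, with the $v_j$ distinct. Every component of their solution set therefore has dimension at least $2n$.

Split $\bar v$ into maximal strings $v,v+1,\dots,v+m-1$. A string with $m=1$ carries two free parameters. For $m\ge2$, the Bethe equations force $a(v)=d(v+m-1)=0$, so the string carries at most $2m-1$ parameters. Thus the solutions with $\bar y\cap\bar v\ne\emptyset$ form a subvariety of dimension less than $2n$. They are limits of the other solutions, and (8) extends to them by continuity. ∎

## References

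[1] S. Belliard, N. A. Slavnov, *Why scalar products in the algebraic Bethe ansatz have determinant representation*, JHEP 10 (2019) 103; arXiv:1908.00032.

[2] S. Belliard, R. A. Pimenta, N. A. Slavnov, *Scalar product for the XXZ spin chain with general integrable boundaries*, arXiv:2103.12501.

[3] S. Belliard, N. A. Slavnov, B. Vallet, *Modified algebraic Bethe ansatz: twisted XXX case*, SIGMA 14 (2018) 054; arXiv:1804.00597.

[4] N. A. Slavnov, *Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz*, Theoret. Math. Phys. 79 (1989) 502–508.

[5] N. Kitanine, J. M. Maillet, V. Terras, *Form factors of the XXZ Heisenberg spin-1/2 finite chain*, Nucl. Phys. B 554 (1999) 647–678.

[6] W. Galleas, *Continuous representations of scalar products of Bethe vectors*, arXiv:1607.08524.

[7] A. Liashyk, *New approach to scalar products of Bethe vectors*, arXiv:1907.11875.

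[8] N. Slavnov, A. Zabrodin, A. Zotov, *Scalar products of Bethe vectors in the 8-vertex model*, arXiv:2005.11224.

[9] T. Araujo, *More on Slavnov products of spin chains and KP hierarchy tau functions*, arXiv:2505.21166.

[10] V. E. Korepin, *Calculation of norms of Bethe wave functions*, Comm. Math. Phys. 86 (1982) 391–418.

[11] A. G. Izergin, *Partition function of the six-vertex model in a finite volume*, Sov. Phys. Dokl. 32 (1987) 878–879.

[12] V. E. Korepin, N. M. Bogoliubov, A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions*, Cambridge University Press, 1993.

[13] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press, 1982.

[14] A. Cavaglià, N. Gromov, F. Levkovich-Maslyuk, *Separation of variables and scalar products at any rank*, JHEP 09 (2019) 052.
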